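\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eqp}{\stackrel{\log}{=}}
\newcommand{\gep}{\stackrel{\log}{\ge}}
\newcommand{\lep}{\stackrel{\log}{\le}}

\title{An Elementary Proof of the Algebraic Barrier\\ to Halving Kolmogorov Complexities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Romashchenko proved that for a typical incident point and line in a projective plane over a prime field, no condition can halve the Kolmogorov complexities of the point, of the line, and of their pair at once. His proof rests on the incidence theorem of Stevens and de Zeeuw. We give a short self-contained proof, which also replaces the constant $22/15$ in his theorem by the optimal constant $4/3$. The argument solves one linear system and then counts roots of polynomials in one variable. The incidence estimate that we prove along the way is due to Lewko and to Miao and Xie. We start from Lewko's auxiliary polynomial, and replace the factorization, the B\'ezout-type bound, and the exceptional cases of their proofs by a $2\times2$ Wronskian on a single line.
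\end{abstract}

\section{Introduction}

The Kolmogorov complexity $C(x)$ is the length of a shortest program that prints the string $x$. If the program receives a string $z$ as input, we get the conditional complexity $C(x\mid z)$; see~\cite{suv} for the basic theory. When several strings are correlated, a condition that simplifies one of them may have to simplify the others. Alexander Shen asked whether their complexities can still be reduced in the same proportion. Here is the basic case of his question.

\begin{question}\label{q:shen}
Given strings $x_1,\dots,x_r$, is there always a string $z$ such that $C(x_i\mid z)=\frac12C(x_i)$ for all $i$, up to a logarithmic error?
\end{question}

For two strings the answer is positive~\cite{rs}. Romashchenko~\cite{rom} showed that for three strings it is negative. He derived a non-constructive counterexample from a result of Razenshteyn~\cite{raz}, and his main theorem gives an explicit one. The purpose of this paper is to prove that theorem from scratch, by elementary means.

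\subsection{The main result}

The explicit example is a point $x$ and a line $y$ through it, in the projective plane over a field with about $2^n$ elements. Such pairs were used by Muchnik~\cite{muchnik} in the study of common information. Typically $C(x)\approx C(y)\approx 2n$ and $C(x,y)\approx 3n$. Romashchenko's theorem \cite[Theorem~5]{rom} says that if the field is \emph{prime} and $\epsilon\ge0$ is small enough, then, up to logarithmic terms,
\begin{equation}\label{eq:old}
C(x\mid z),\ C(y\mid z)\le(1+\epsilon)n
\quad\Longrightarrow\quad
C(x,y\mid z)\le\Bigl(\frac32-\frac1{30}+2\epsilon\Bigr)n .
\end{equation}
We prove, for every $0\le\epsilon<1/2$, the stronger implication
\begin{equation}\label{eq:new}
C(x\mid z),\ C(y\mid z)\le(1+\epsilon)n
\quad\Longrightarrow\quad
C(x,y\mid z)\le\frac43(1+\epsilon)n ;
\end{equation}
the exact statement is Theorem~\ref{th:main}. Both implications fail for $\epsilon=0$ if the size of the field is a square (see~\cite{cmrsv} and \cite[Theorem~4]{rom}), so any proof has to use the arithmetic of the field.

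\subsection{Earlier proofs}

The difficulty of~\eqref{eq:old} lies in bounding the number of incidences between $N$ points and $N$ lines over $\F_p$. Bourgain, Katz, and Tao~\cite{bkt} were the first to improve on the exponent $3/2$. The proof in~\cite{rom} quotes the bound $O(N^{22/15})$ of Stevens and de Zeeuw~\cite{sdz}. That bound depends on Rudnev's point--plane theorem~\cite{rudnev}, which in turn depends on the work of Guth and Katz~\cite{gk-distances} on lines and ruled surfaces in space.

Recently Lewko~\cite{lewko} and, independently, Miao and Xie~\cite{mx} proved the sharp Szemer\'edi--Trotter bound $O(N^{4/3}+N^2/p)$ by the polynomial method. Yu~\cite{yu} explains, compares, and extends the two proofs. One could obtain~\eqref{eq:new} by quoting their bound in the argument of~\cite{rom}. Thus the exponent $4/3$ is theirs, and our contribution is a simpler proof.

A further note~\cite{twopage} announces a two-page proof of the Szemer\'edi--Trotter bound. We have not had access to its argument, so the comparison below does not cover it, and we cannot exclude an overlap. Our proof of the incidence bound, given in full in Section~\ref{sec:proof}, takes about one page.

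\subsection{Techniques}

We look for a polynomial $Q(X,Y,S)$ of low degree such that every given line $Y=aX+b$ solves the differential equation $Q(X,Y,Y')=0$. If there are few lines, a nonzero $Q$ exists by linear algebra. If many of the lines pass through one point, then \emph{every} non-vertical line through that point solves the equation to high order there. These two observations are Lewko's~\cite{lewko}.

From here the proofs in~\cite{lewko,mx} study the common zeros of $Q$ and one of its derivatives, and so they have to deal with common factors. We look at a single line instead. Rotating it infinitesimally about each of its points gives so many conditions that $\partial Q/\partial Y$ must vanish along it. Hence $\partial Q/\partial Y=0$ is another equation solved by all our lines, and repeated differentiation leads to a contradiction. Table~\ref{tab:1} shows what this saves.

\begin{table}[h]
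\centering
\begin{tabular}{|l|p{0.66\textwidth}|}
\hline
proof & what follows the construction of the auxiliary polynomial\\
\hline
Lewko~\cite{lewko} & squarefree reduction; passage to the field $\F(S)$ by Gauss's lemma; coprimality with a derivative; a B\'ezout-type count with multiplicities; a separate count of exceptional points\\
\hline
Miao and Xie~\cite{mx,yu} & factorization into irreducibles; a bihomogeneous B\'ezout-type bound; a description of the exceptional factors and a separate count of their lines\\
\hline
this paper & differentiation and counting roots in one variable\\
\hline
\end{tabular}
\caption{Polynomial proofs of the incidence bound.}
\label{tab:1}
\end{table}

We borrow two more ideas. The plan of showing that a derivative inherits the vanishing of a polynomial on a family of lines comes from the solutions of the joints problem~\cite{gk-joints,kss,quilodran}. Counting multiple roots with a Wronskian is classical. It is used, for instance, in the proof of the Mason--Stothers theorem in~\cite{snyder} and, with larger determinants, by Guruswami and Kopparty~\cite{guko}. The step that we have not seen elsewhere is the reduction to one line in Lemma~\ref{l:derivative}. No result of these papers is assumed below.

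\subsection{Organization}

Section~\ref{sec:typical} defines typical incidences. Section~\ref{sec:count} proves the incidence bound, and Section~\ref{sec:main} deduces the main theorem from it. The remarks are not needed for the proof.

\subsection{Notation}

\begin{itemize}
\item Logarithms are binary, $p$ is a prime, $\F=\F_p$, and $n=\lceil\log p\rceil$.
\item $A\lep B$ means $A\le B+O(\log n)$; the symbols $\gep$ and $\eqp$ are used in the same way.
\item As in \cite[Section~3]{rom}, the plane is assumed to be explicitly given, so that $C(p)=O(\log n)$. For an arbitrary prime, all statements and proofs hold with $p$ added to the condition of every complexity.
\item $I(P,L)$ is the number of \emph{incidences} between a set of points $P$ and a set of lines $L$, that is, of pairs $(x,y)\in P\times L$ with $x$ on $y$.
\item $X,Y,S$ are formal variables, and $Q_Y$, $Q_S$, $f'$ are formal derivatives. An equality of polynomials always means equality of coefficients.
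\end{itemize}

\section{Typical incidences}\label{sec:typical}

\begin{definition}
An incidence $(x,y)$ in the projective plane over $\F$ is \emph{typical} if
\begin{equation}\label{eq:profile}
C(x)\eqp2n,\qquad C(y)\eqp2n,\qquad C(x,y)\eqp3n .
\end{equation}
\end{definition}

\begin{proposition}[standard]\label{p:typical}
At least $99\%$ of all incidences are typical.
\end{proposition}

\begin{proof}
There are $p^2+p+1$ points, as many lines, and $(p+1)(p^2+p+1)$ incidences. Describing each object by its index gives the upper bounds in~\eqref{eq:profile}. The number of incidences exceeds $2^{3n-3}$, so fewer than $1\%$ of them have a program shorter than $3n-10$. For all the others $3n\lep C(x,y)\lep C(x)+n$, since $y$ is one of the $p+1$ lines through $x$. Hence $C(x)\gep2n$, and by symmetry $C(y)\gep2n$.
\end{proof}

\section{Counting incidences with polynomials in one variable}\label{sec:count}

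In this section we work in the affine plane $\F^2$, and all lines are non-vertical, that is, of the form $Y=aX+b$. We fix a positive integer $k$ with $k^2<p$.

\begin{proposition}\label{p:incidences}
If $P$ is a set of points and $L$ is a set of at most $k^3/2$ lines, then
\[
I(P,L)\le2k\,(|P|+|L|).
\]
\end{proposition}

\subsection{Proof of the incidence bound}\label{sec:proof}

\begin{lemma}\label{l:wronskian}
Let $f,g\in\F[X]$ have degree at most $k^2$. If $(X-u)^{k+1}$ divides $g-uf$ for $2k$ distinct values $u\in\F$, then $f=0$.
\end{lemma}

\begin{proof}
Let $W=g'f-gf'$. For every constant $c$ we have
\begin{equation}\label{eq:W}
W=(g-cf)'f-(g-cf)f' .
\end{equation}
Taking $c=u$, we see that $(X-u)^k$ divides $W$ for each of the $2k$ values $u$. Since $\deg W<2k^2$, we get $W=0$.

Suppose that $f\ne0$, with leading term $\alpha X^i$. Choose $c$ so that $g-cf$ has no term of degree $i$. If $g-cf$ were nonzero, with leading term $\beta X^j$, then by~\eqref{eq:W} the coefficient of $X^{i+j-1}$ in $W$ would be $(j-i)\alpha\beta$. This is nonzero, because $0<|j-i|\le k^2<p$. So $g=cf$, and $g-uf=(c-u)f$. Thus $(X-u)^{k+1}$ divides $f$ for at least $2k-1$ values $u$, which is impossible as $(2k-1)(k+1)>k^2$.
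\end{proof}

Let $V$ be the space of polynomials $Q\in\F[X,Y,S]$ of total degree at most $k^2$ in $X,Y$ and of degree less than $k$ in $S$. We say that $Q$ \emph{annihilates} the line $Y=aX+b$ if $Q(X,aX+b,a)=0$ in $\F[X]$.

\begin{lemma}\label{l:derivative}
Suppose that each point of $P$ lies on at least $2k$ lines of $L$, and each line of $L$ contains at least $2k$ points of $P$. If $Q\in V$ annihilates all lines of $L$, then so does $Q_Y$.
\end{lemma}

\begin{proof}
\textbf{Step 1: The lines through a point.} For a point $(u,v)\in P$, expand
\begin{equation}\label{eq:pencil}
Q\bigl(X,\ v+S(X-u),\ S\bigr)=\sum_{j\ge0}c_j(S)\,(X-u)^j .
\end{equation}
Each $S$ that comes from the second argument brings a factor $X-u$ with it, so $\deg c_j<k+j$. If we substitute for $S$ the slope of a line of $L$ through $(u,v)$, the left-hand side becomes zero. Hence every $c_j$ has at least $2k$ distinct roots, and so $c_0=\dots=c_k=0$. That is, the polynomial~\eqref{eq:pencil} is divisible by $(X-u)^{k+1}$.

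\smallskip\noindent
\textbf{Step 2: The points on a line.} Fix a line $Y=aX+b$ of $L$ and put
\[
f=Q_Y(X,aX+b,a),\qquad g=Xf+Q_S(X,aX+b,a).
\]
Both polynomials have degree at most $k^2$. For a point $(u,v)\in P$ on this line, differentiate~\eqref{eq:pencil} with respect to $S$ and then set $S=a$. Since $v+a(X-u)=aX+b$, the result is
\[
(X-u)f+Q_S(X,aX+b,a)=g-uf,
\]
and it is still divisible by $(X-u)^{k+1}$. The points of $P$ on the line give at least $2k$ distinct values $u$. By Lemma~\ref{l:wronskian} we have $f=0$, which means that $Q_Y$ annihilates the line.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:incidences}]
As long as some point or line takes part in fewer than $2k$ of the remaining incidences, delete it. If everything gets deleted, the bound follows. Otherwise we are left with nonempty sets $P$ and $L$ that satisfy the hypothesis of Lemma~\ref{l:derivative}. We show that this cannot happen.

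To annihilate one line, a polynomial in $V$ must satisfy $k^2+1$ homogeneous linear equations. Since
\[
\dim V=\tfrac12\,k\,(k^2+1)(k^2+2)>(k^2+1)\,|L|,
\]
some nonzero $Q\in V$ annihilates all lines of $L$. Let $R(X,S)\,Y^e$ be its leading term as a polynomial in $Y$. The space $V$ is closed under differentiation, so we may apply Lemma~\ref{l:derivative} $e$ times. We find that $e!\,R$ annihilates all lines of $L$, and $e!\ne0$ because $e\le k^2<p$. Thus $R(X,a)=0$ for every slope $a$ that occurs in $L$. The lines through one point of $P$ already give $2k$ slopes, whereas $R$ is nonzero and has degree less than $k$ in $S$. This is a contradiction.
\end{proof}

\subsection{Comments on the proof}

\begin{remark}[the role of the prime field]
Suppose that we work over a field with a subfield $\F_q$. Then $Q=Y^q-Y-S(X^q-X)$ annihilates all lines with $a,b\in\F_q$, while $Q_Y=-1$ annihilates none. Here $f=-1$ and $g=-X^q$, so $g-uf=-(X-u)^q$ for all $u\in\F_q$. The Wronskian is zero although $g/f$ is not constant. The restriction on degrees in Lemma~\ref{l:wronskian} excludes this behavior.
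\end{remark}

\begin{remark}[sets of different sizes]
The same proof gives the general bound of~\cite{lewko,mx}, up to a constant factor. Replace the degree $k^2$ by any positive integer $d<p$, assume $|L|\le kd/2$, and delete a line when it has at most $2d/k+1$ points. Then $\dim V>(d+1)|L|$, and both root counts in Lemma~\ref{l:wronskian} exceed $2d$. Therefore $I(P,L)\le2k|P|+(2d/k+1)|L|$. For nonempty $P$ and $L$, the choice
\[
k=\Bigl\lceil\max\Bigl\{\bigl(|L|^2/|P|\bigr)^{1/3},\ 2|L|/(p-1)\Bigr\}\Bigr\rceil,
\qquad d=\lceil2|L|/k\rceil
\]
yields $I(P,L)=O\bigl((|P||L|)^{2/3}+|P|+|L|+|P||L|/p\bigr)$.
\end{remark}

\section{Three complexities that cannot be halved}\label{sec:main}

\begin{theorem}\label{th:main}
Fix $0\le\epsilon<1/2$. Let $(x,y)$ be a typical incidence in the projective plane over the prime field $\F$, so that $C(x)\eqp C(y)\eqp2n$ and $C(x,y)\eqp3n$. Then for every $z$ such that
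\[
C(x\mid z)\lep(1+\epsilon)n\quad\text{and}\quad C(y\mid z)\lep(1+\epsilon)n
\]
we have
\[
C(x,y\mid z)\lep\frac43(1+\epsilon)n\le\Bigl(\frac32-\frac1{30}+2\epsilon\Bigr)n .
\]
\end{theorem}

\begin{proof}
We may assume that $n$ is large. The points at infinity, the line at infinity, and the vertical lines all have complexity at most $n+O(\log n)$. So, by typicality, $x$ is a point of $\F^2$ and $y$ is a non-vertical line.

Let $h=\max\{C(x\mid z),C(y\mid z)\}$. Since $\epsilon<1/2$, we have\footnote{In~\cite{rom} the error terms may also grow with the logarithm of the length of $z$. The proof covers this reading too: if $h>3n/2-6$, then the permitted error is $\Omega(n)$ and the conclusion is trivial.} $h\le3n/2-6$. Let $P$ and $L$ consist of all affine points and all non-vertical lines whose complexity given $z$ is at most $h$. Then $x\in P$, $y\in L$, and $|P|,|L|<2^{h+1}$. Put $k=2^{\lceil(h+2)/3\rceil}$. We have $|L|\le k^3/2$ and $k^2\le2^{(2h+8)/3}<2^{n-1}<p$, so Proposition~\ref{p:incidences} gives
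\[
I(P,L)\le2k\cdot2^{h+2}\le2^{4h/3+5}.
\]
Knowing $z$, $h$, and $p$, we can enumerate these incidences by running all programs of length at most $h$ on input $z$. The pair $(x,y)$ is determined by its position in the enumeration, and $h$ and $p$ cost $O(\log n)$ bits. Hence
\[
C(x,y\mid z)\lep\frac43h\lep\frac43(1+\epsilon)n .\qedhere
\]
\end{proof}

\begin{corollary}
For a typical incidence $(x,y)$ over a prime field, the triple $(x,y,\langle x,y\rangle)$ gives a negative answer to Question~\ref{q:shen}. If $C(x\mid z)\eqp\frac12C(x)$ and $C(y\mid z)\eqp\frac12C(y)$, then $C(x,y\mid z)\lep\frac49C(x,y)$.
\end{corollary}

\begin{proof}
Take $\epsilon=0$ in Theorem~\ref{th:main} and use~\eqref{eq:profile}.
\end{proof}

\begin{remark}[the constant $4/3$ is optimal]
We adapt the standard grid example (see~\cite{elekes}). Identify $\F$ with $\{0,\dots,p-1\}$, let the point $x=(u,v)$ and the line $y\colon Y=aX+b$ form a typical incidence, and put $m=\lfloor(1+\epsilon)n/3\rfloor$. Write $u=u_1+u_0$ and $a=a_1+a_0$, where $u_0$ and $a_0$ are the remainders modulo $2^m$. Write $(b+a_0u_1)\bmod p=w_1+w_0$, where $w_0$ is the remainder modulo $2^{2m}$. Then
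\[
v\equiv a_1u+w_1+(w_0+a_0u_0)\pmod p .
\]
Take $z=\langle u_1,a_1,w_1\rangle$. Given $z$, the line is determined by $a_0$ and $w_0$, and the point is determined by $u_0$ and $w_0+a_0u_0<2^{2m+1}$. So $C(x\mid z)$ and $C(y\mid z)$ are both $\lep3m\le(1+\epsilon)n$. On the other hand, $C(z)\lep3n-4m$, and therefore $C(x,y\mid z)\gep C(x,y)-C(z)\gep4m\eqp\frac43(1+\epsilon)n$.
\end{remark}

\section{Conclusion}

The barrier to halving found in~\cite{rom} follows, with its optimal constant, from a dimension count and a property of the quotient rule: if $f\ne0$ and $g$ have degree less than the characteristic and $g'f-gf'=0$, then $g/f$ is constant. The impossibility result for balanced secret key agreement \cite[Theorem~6]{rom} depends on the Stevens--de Zeeuw bound only through~\eqref{eq:old}, so it no longer needs that bound either.

For the pairs obtained from random graphs in \cite{raz} and \cite[Section~4.1]{rom}, halving $C(x)$ and $C(y)$ brings $C(x,y)$ down to about $n$. Points and lines over a prime field guarantee only $4n/3$. It would be interesting to know whether an equally short argument, applied to another explicit algebraic graph, can narrow this gap.

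\end{document}
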